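\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\gal}{Gal}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\alg}{\mathrm{alg}}

\title[Splitting formulas over function fields]{Stability of splitting formulas and uniform bounds for rational points over function fields}
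\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C45, 14G05; Secondary 12L12, 14J29.}
\thanks{\textit{Key words and phrases}. stable fields, PAC fields, Galois groups, uniformity of rational points}

\begin{document}

\begin{abstract}
We prove three results about function fields of curves over algebraically closed fields of characteristic zero.
First, every formula in one variable which says that a polynomial splits in a given Galois extension is stable. Formulas of this kind witness the non-simplicity of unbounded PAC fields, and they settle the Stable Fields Conjecture in positive characteristic.
Second, a non-isotrivial fibre product of sufficiently many Galois covers of the line has boundedly many rational points in its image, independently of heights, ranks and bad reduction. This is an unconditional case of the uniformity conjecture.
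Third, we determine all large sets $A,A'\subseteq\BC(t)$ such that $A+A'$ consists of squares.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The aim of this paper is to find out whether a large absolute Galois group, by itself, forces the formulas describing Galois extensions to be complicated. For pseudo-algebraically closed (PAC) fields it does. We show that for $\BC(t)$, whose absolute Galois group is free of infinite rank, it does not, at least for splitting formulas in one variable.

The model theory of a PAC field is governed by the complete system of its absolute Galois group (\cite{CDM}, \cite{Chatz19}, \cite{Ramsey}). Hoffmann and Lee carried this principle over to PAC substructures of stable structures, and they asked whether an unbounded Galois group always destroys simplicity (\cite[Section 8]{HL}). For PAC fields the answer is positive (\cite{Chatz99}). For arbitrary infinite fields, the same question is one half of the conjecture that simple fields are bounded and PAC. Its stable version is equivalent to the Stable Fields Conjecture, which predicts that infinite stable fields are separably closed. Both versions are known for large fields (\cite{PW}, \cite{JTWY}). Recently Conant, Freitag, Terry and Ye proved the Stable Fields Conjecture in positive characteristic (\cite{CFTY}).

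Duret's proof that a PAC field which is not separably closed is unstable (\cite{Duret}) uses, in the Kummer case, the formula ``$x+y$ is an $n$-th power''. The proof in \cite{CFTY} uses ``$(x-y_1)/(x-y_2)$ is an $n$-th power''. These formulas belong to the following class. Let $x$ be a single variable, and let $\Phi(x,\bar y,z)$ and $\Psi(\bar y,z)$ be integer polynomials, monic in $z$. The \emph{splitting formula} $\Spl_{\Phi,\Psi}(x;\bar y)$ says:
\begin{center}
$\Phi(x,\bar y,z)$ is a product of linear factors over the splitting field of $\Psi(\bar y,z)$.
\end{center}
In the language of complete systems, it compares the open normal subgroup attached to $(x,\bar y)$ with the one attached to $\bar y$.

\begin{theoremA}
Let $K$ be the function field of a curve of genus $g$ over an algebraically closed field of characteristic zero. Every Boolean combination of splitting formulas in the variable $x$ is stable in $K$. The length of a ladder is bounded in terms of the formula and $g$.
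\end{theoremA}

The class of these fields is closed under finite extensions. So no splitting formula can prove the Stable Fields Conjecture in characteristic zero, or show that simple fields are bounded, even after passing to a finite extension.

Theorem A has to overcome a Diophantine obstacle. A long ladder for ``$x+y$ is a square'' gives many rational points on a curve
\[ z_i^2=x+a_i\qquad(i=1,\ldots,n), \]
where nothing is known about the $a_i$. One therefore needs a bound which is uniform in the curve. Caporaso, Harris and Mazur derived such bounds over number fields from Lang's conjecture (\cite{CHM}). Over function fields, the unconditional bounds known to us depend on the Mordell--Weil rank (\cite{Buium}) or on the number of places of bad reduction (\cite{Caporaso}). Our second theorem has no such dependence. The terminology is explained in Definition \ref{def:cover}.

\begin{theoremB}
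For all $r$ and $g$ there is $N=N(r,g)$ with the following property. Let $K$ be as in Theorem A, with field of constants $k$. Consider a family of Galois covers of $\PP^1_K$, each with at most $r$ branch points, and with at least $N$ branch points altogether. Suppose that $X\subseteq\PP^1(K)$ has at least $N$ elements, each of which lifts to every cover in the family. Then, after a change of coordinate in $\mathrm{PGL}_2(K)$, every cover in the family is constant and $X$ contains at least three points of $\PP^1(k)$.
\end{theoremB}

Let us say plainly what is not proved. We do not settle the conjectures on stable or simple fields. The full theory of $\BC(t)$ is unstable, by \cite{CFTY} and by independent work of Dembner and Franklin reported there; the unstable formula expresses an isogeny relation between elliptic curves. We also do not treat non-Galois covers, or a tuple in the place of $x$.

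The proof of Theorem B takes place on a ruled surface. Points of $X$ and branch points become curves, and lifting forces the curves of the first kind to be tangent to those of the second kind. A Bogomolov--Miyaoka--Yau inequality forbids so many tangencies. The use of such inequalities for arrangements goes back to Hirzebruch (\cite{Hirz}). Small weights and the local contributions of multiple points and tacnodes are due to Langer (\cite{Langer}), and our vector bundle is a variant of Miyaoka's orbibundle (\cite{Miy08}). Miyaoka's work bounds the degrees of rational curves on surfaces with $c_1^2>c_2$. Here no information on Chern numbers is available, since the curves may collide in an arbitrary way, and controlling these collisions is the main task. The steps are:
\begin{itemize}
\item to obtain tangency and to put all heights on one scale: Section \ref{sec:lifts}
\item to prove an inequality valid for arbitrary singularities: Section \ref{sec:ineq}
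\item to find many points of small multiplicity and prove Theorem B: Section \ref{sec:uniform}
\item to deduce Theorem A: Section \ref{sec:stable}
\item to compare with PAC fields and give arithmetic consequences: Section \ref{sec:appl}
\end{itemize}

Throughout, $k$ is an algebraically closed field of characteristic zero, $B$ is a smooth projective curve of genus $g$ over $k$, and $K=k(B)$. A \emph{place} is a point of $B(k)$. We fix $r\geqslant 2$. Constants implied by $O(\cdot)$ depend only on $r$ and $g$.

\section{Preliminaries}

\begin{notation}
Put $S_0:=\PP^1\times B$. Let $F$ be a fibre of $S_0\to B$ and let $L$ be a fibre of $S_0\to\PP^1$. Numerically,
\[ C\equiv (C\cdot F)L+(C\cdot L)F\quad\text{for every divisor }C,\qquad K_{S_0}\equiv-2L+(2g-2)F. \]
A point $\beta\in\PP^1(K^{\alg})$ defines an irreducible curve $\Delta_\beta\subseteq S_0$. Its degree is $d(\beta):=\Delta_\beta\cdot F=[K(\beta):K]$, and its \emph{height} is $h(\beta):=\Delta_\beta\cdot L/d(\beta)$. We identify $x\in\PP^1(K)$ with the section $\Delta_x$. By the formulas above and by adjunction,
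\begin{equation}\label{eq:basic}
\Delta_\beta\cdot x=d(\beta)\big(h(\beta)+h(x)\big),\qquad 2p_a(\Delta_\beta)\leqslant 2d(\beta)g+2d(\beta)^2h(\beta).
\end{equation}
\end{notation}

\begin{definition}\label{def:cover}
A \emph{Galois cover} is a finite $K$-morphism $\pi:T\to\PP^1_K$, with $T$ a smooth projective geometrically integral curve, which becomes Galois over $K^{\alg}$. Branch points are counted in $\PP^1(K^{\alg})$.
\begin{enumerate}
\item A point $x\in\PP^1(K)$ \emph{lifts} to $\pi$ if $x\in\pi(T(K))$.
\item The cover is \emph{constant} if it is the base change of a cover over $k$. In this case every point of $\PP^1(k)$ lifts.
\item A place $v$ is \emph{good} for $\pi$ if the union of the curves $\Delta_\beta$, for $\beta$ a branch point, is \'etale over $B$ above $v$. Otherwise $v$ is \emph{bad}.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:cover}
\begin{enumerate}
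\item If $\pi$ has at most $r$ branch points, all of height at most $H$, then it has at most $2r^2H$ bad places. Indeed, the branch curve is given by a binary form of degree at most $r$ with coefficients in a line bundle of degree at most $rH$, and the bad places are the zeros of its discriminant.
\item Suppose that two Galois covers become isomorphic over $K^{\alg}$, and that some point which is not a branch point lifts to both. Then they are isomorphic over $K$. Indeed, exactly one isomorphism over $K^{\alg}$ matches the two chosen lifts, so it is Galois invariant. The same holds over any field of characteristic zero.
\end{enumerate}
\end{remark}

From now on, \emph{points} of $S_0$ include infinitely near points. If $C$ is a reduced curve on $S_0$ with components $C_\nu$ of geometric genus $g_\nu$, and $m_q$ is its multiplicity at $q$, then
\begin{equation}\label{eq:delta}
\sum_q m_q(m_q-1)=C^2+K_{S_0}\cdot C-\sum_\nu(2g_\nu-2).
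\end{equation}
The intersection number of two distinct sections above a place is the number of their common points above that place.

\begin{lemma}\label{lem:cr}
The height of the cross-ratio of four distinct sections is at most the number of points which lie on exactly two of them.
\end{lemma}

\begin{proof}
The order of the cross-ratio at $v$ is $i_{12}+i_{34}-i_{13}-i_{24}$, where $i_{ab}$ is the intersection number of the sections $a$ and $b$ above $v$. A point on exactly two of the sections contributes at most $1$ to this expression. Any other point contributes $0$.
\end{proof}

We use the following three results. The first two are proved over $\BC$ and hold over $k$ by the Lefschetz principle.

\begin{fact}\cite[Theorem 2]{Yam}\label{fact:Yam}
For every $n\geqslant3$ there is $C(n)$ with the following property. Let $\rho:B_2\to B_1$ be a finite morphism of smooth projective curves. Let $a_1,\ldots,a_n:B_1\to\PP^1$ be distinct morphisms, and let $f:B_2\to\PP^1$ be different from every $a_i\circ\rho$. Then
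\[ (n-3)\deg f\leqslant\sum_{i}\#\{f=a_i\circ\rho\}+2g(B_2)+C(n)\deg\rho\,\big(\max_i\deg a_i+g(B_1)+1\big), \]
where points of $B_2$ are counted without multiplicity.
\end{fact}

\begin{fact}\cite[Remark 4.18]{Miy84}\label{fact:Miy}
Let $Z$ be a smooth projective surface and $\Lambda$ a simple normal crossing divisor on $Z$. If $\CE\subseteq\Omega^1_Z(\log\Lambda)$ is locally free of rank two and $c_1(\CE)$ is pseudo-effective, then $c_1(\CE)^2\leqslant3c_2(\CE)$.
\end{fact}

\begin{fact}\cite[Theorem 17]{Kaw}\label{fact:Kaw}
Let $\sum_i\Lambda_i$ be a simple normal crossing divisor on a smooth projective variety, and let $n\geqslant1$. There is a finite surjective morphism $\phi$ from a smooth projective variety such that $\phi^*\Lambda_i=n\Lambda_i'$ for all $i$, where $\sum_i\Lambda_i'$ is a simple normal crossing divisor.
\end{fact}

\section{Lifts, tangency and heights}\label{sec:lifts}
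In this section every cover is Galois and has at most $r$ branch points.

\begin{lemma}[Tangency]\label{lem:tangent}
Let $v$ be a good place for $\pi$. Suppose that $r+1$ points of $\PP^1(K)$ lift to $\pi$ and are pairwise distinct modulo $v$. Let $x$ be a point which lifts to $\pi$ and is not a branch point. If $x$ meets a branch of the branch curve above $v$, then the intersection multiplicity is at least $2$.
\end{lemma}

\begin{proof}
Let $\CO_v\cong k[[t]]$ be the completed local ring and $K_v$ its fraction field. The branch points give disjoint sections of $\PP^1_{\CO_v}$; let $U$ be their complement. By specialization of the fundamental group in characteristic zero (\cite[Expos\'e XIII]{SGA1}), there is a Galois cover $\pi_0$ of $\PP^1_{\CO_v}$, \'etale over $U$, which is isomorphic to $\pi$ over $K_v^{\alg}$.

One of the $r+1$ given points lies in $U(\CO_v)$. It lifts to $\pi_0$, since $\CO_v$ is strictly henselian. By Remark \ref{rem:cover}(2), $\pi$ and $\pi_0$ are isomorphic over $K_v$, so $x$ lifts to $\pi_0$. Along a branch point $\beta$, the cover $\pi_0$ is \'etale locally given by $z^e=\xi-\beta$, where $\xi$ is a coordinate on $\PP^1$ and $e\geqslant2$ (Abhyankar's lemma). So $e$ divides the intersection multiplicity of $x$ and $\beta$.
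\end{proof}

Put $N_0:=4r^2+4r+8$ and $N_1:=N_0+4gr+r$.

\begin{lemma}\label{lem:const}
If $N_1$ points of $\PP^1(k)$ lift to $\pi$, then $\pi$ is constant.
\end{lemma}

\begin{proof}
Choose $n=N_1-r$ of these points which are not branch points. Suppose that some branch point is not constant. Let $\beta$ be one of maximal height $H$, and put $d=d(\beta)$, so that $H\geqslant1/r$. On the normalization of $\Delta_\beta$, the point $\beta$ is a morphism to $\PP^1$ of degree $dH$.

Count the preimages of our $n$ constants. Above good places they are multiple, by Lemma \ref{lem:tangent}. Above bad places there are at most $2r^2dH$ of them. So there are at most $ndH/2+2r^2dH$. By the Hurwitz formula and \eqref{eq:basic}, there are at least $(n-2)dH-2dg-2rdH$. Hence
\[ (n/2-2-2r^2-2r)H\leqslant2g, \]
which contradicts the choice of $N_1$.

So all branch points are constant. Therefore $\pi$ is isomorphic over $K^{\alg}$ to a constant cover, and Remark \ref{rem:cover}(2) finishes the proof.
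\end{proof}

\begin{definition}\label{def:scale}
Let $X\subseteq\PP^1(K)$ have at least $N_0$ elements, no four of which have constant cross-ratio. The \emph{scale} of $X$ is the least integer $h$ for which there is $X_0\subseteq X$ of size $N_0$ with all cross-ratios of height at most $h$. We say that $X$ is \emph{normalized} if three points of such an $X_0$ are $0,1,\infty$.
\end{definition}

Thus $h\geqslant1$, and every $N_0$ points of $X$ include four whose cross-ratio has height at least $h$. A change of coordinate makes $X$ normalized. Then the points of $X_0$ have height at most $h$, so the set $\Sigma_0$ of places above which two of them meet has at most $N_0^2h$ elements.

\begin{lemma}\label{lem:heights}
Let $X$ be normalized of scale $h$. Consider a family of covers with at least seven branch points altogether. Suppose that every point of $X$ lifts to all of them and is a branch point of none. Then all branch points and all points of $X$ have height $O(h)$.
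\end{lemma}

\begin{proof}
Lemma \ref{lem:tangent} applies at every good place outside $\Sigma_0$, thanks to the points of $X_0$.

Fix a cover, let $\beta$ be its branch point of maximal height $H$, and put $d=d(\beta)$. We count the pairs $(y,P)$, where $y\in X_0$ and $P$ is a point of the normalization of $\Delta_\beta$ at which $\beta=y$.
\begin{itemize}
\item Above good places outside $\Sigma_0$ there are at most $N_0d(H+h)/2$ pairs, by tangency and \eqref{eq:basic}.
\item Above bad places outside $\Sigma_0$, the point $P$ determines $y$. So there are at most $2r^2dH$ pairs.
\item Above $\Sigma_0$ there are at most $N_0^3dh$ pairs.
\end{itemize}
Apply Fact \ref{fact:Yam} with $f=\beta$ and the targets $X_0$, bound the genus by \eqref{eq:basic}, and divide by $d$. We get
\[ (N_0-3)H\leqslant(N_0/2+2r^2+2r)H+O(h), \]
that is, $H=O(h)$.

Now take seven branch points and let $B'$ be the curve of the field which they generate over $K$. Its degree $d'$ over $B$ is at most $r^7$. Let $\Sigma$ consist of $\Sigma_0$ and the bad places of the at most seven covers involved. Then $|\Sigma|=O(h)$ and $B'\to B$ is unramified outside $\Sigma$, so $g(B')=O(h)$. For $x\in X$, apply Fact \ref{fact:Yam} with $B_1=B_2=B'$, $f=x$, and the seven branch points as targets. By tangency,
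\[ 4d'h(x)\leqslant\tfrac72d'h(x)+O(h). \qedhere\]
\end{proof}

\section{An inequality for weighted curves}\label{sec:ineq}
Let $C=\sum_\nu C_\nu$ be a reduced curve on $S_0$, no component of which is a fibre over $B$. Put $M:=C\cdot F$ and $\bar h:=C\cdot L/M$, so that $C^2=2M^2\bar h$. Fix an integer $W\geqslant3$ such that the \emph{weight} $w:=W/M$ is at most $1/4$.

\begin{definition}\label{def:heavy}
The \emph{mass} of a point $q$ is $\mu_q:=wm_q$. The point is \emph{heavy} if $\mu_q>3$, and \emph{light} otherwise. A point preceding a heavy point is heavy. Let $S\to S_0$ be the blow-up of all heavy points, and let $C_S$ be the strict transform of $C$. A \emph{tacnode} is a point of $S$ at which $C_S$ consists of two smooth branches, tangent to any finite order.

The \emph{cost} of a light point $q$ is $\kappa(q):=\frac79\mu_q^2$ in each of the following cases:
\begin{itemize}
\item $q$ is an ordinary (not infinitely near) point of $S$ at which $C_S$ is singular, and $q$ is not a tacnode;
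\item $\mu_q>1$.
\end{itemize}
In all other cases $\kappa(q):=0$.
\end{definition}

\begin{prop}\label{prop:ineq}
We have
\[ w^2C_S^2-4W\bar h+\sum_{q\text{ heavy}}(2\mu_q-4)\;\leqslant\;\sum_{q\text{ light}}\kappa(q)+6W+6w\sum_\nu p_a(C_\nu). \]
\end{prop}

\begin{proof}
We may assume that $k=\BC$. Let $\sigma:\tilde S\to S$ blow up every singular point of $C_S$, and then as few further points as are needed to make the strict transform $\tilde C$ smooth and $\tilde C+R$ a simple normal crossing divisor. Here $R$ is the reduced exceptional divisor of $\sigma$. For a centre $q$ of $\sigma$, let $E_q$ be the total transform of its exceptional curve. The $E_q$ are pairwise orthogonal, $E_q^2=-1$, and $\tilde C=\sigma^*C_S-\sum m_qE_q$.

Let $\phi:Z\to\tilde S$ be given by Fact \ref{fact:Kaw} for $\tilde C+R$ and $n=2M$. All sheaves and divisors below are pulled back to $Z$ without change of notation, and all degrees are divided by $\deg\phi$. In this way the $\mathbb Q$-divisors which occur become integral. Put
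\[ V:=\Omega^1_{\tilde S}(\log(\tilde C+R)),\qquad V_0:=\Omega^1_{\tilde S}(\log R). \]
Then $V$ is a subsheaf of the logarithmic cotangent bundle of $Z$. Since $\phi$ is flat, we have the exact sequence
\begin{equation}\label{eq:res}
0\to V(-\tilde C)\to V_0\to\Omega^1_{\tilde C}(\log R)\to0.
\end{equation}

We will use a standard formula. Suppose that $\CA\subseteq\CA'$ are bundles of rank two, and that $\CA'/\CA$ is a line bundle on an effective divisor $G$. Then
\begin{equation}\label{eq:elem}
c_1(\CA')=c_1(\CA)+G,\qquad c_2(\CA')=c_2(\CA)+c_1(\CA')\cdot G-\deg(\CA'/\CA).
\end{equation}
In particular, $c_2$ does not change if near $G$ the two bundles have a common trivial line subbundle $\mathcal N$ with $\CA'/\mathcal N=(\CA/\mathcal N)(G)$.

\smallskip
\noindent\textbf{Step 1: a bundle $\CE_0\subseteq V_0$.}
Away from $R$ we put $\CE_0:=\sigma^*\Omega^1_S$. We define $\CE_0$ above each singular point $p$ of $C_S$, and we record the image $\CQ$ of $\CE_0$ in $\Omega^1_{\tilde C}(\log R)$.

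\emph{Suppose that $p$ is a tacnode.} In suitable analytic coordinates the branches are $y=0$ and $y=u^\ell$, with $\ell\geqslant2$. There are $\ell$ centres above $p$, each of multiplicity $2$. Let $E'$ be the sum of their $E_q$, and put $G:=2wE'$. We define
\[ \CE_0:=\CO\,du\oplus\CO(G)\,dy. \]
The divisor of $y$ is $E'$ plus a branch of $\tilde C$. So $dy$ is a section of $V_0(-E')$, and $\CE_0\subseteq V_0$. Compared with $\sigma^*\Omega^1_S$, the class $c_1$ grows by $G$ and $c_2$ is unchanged. At the two points of $\tilde C$ above $p$, the divisor $G$ is locally $2w\ell\cdot\mathrm{div}(u)$, while $dy$ restricts to $0$ or to $\ell u^{\ell-1}du$. As $2w\ell\leqslant\ell-1$, we get $\CQ=\Omega^1_{\tilde C}$ there.

\emph{Suppose that $p$ is not a tacnode.} Let $S_1$ be the blow-up of $p$, with exceptional curve $E$. Call a later centre above $p$ \emph{free} if it lies on one exceptional curve of $\sigma$, and \emph{satellite} if it lies on two. Above $p$ we have
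\[ K_{\tilde S}+R=(K_{S_1}+E)+\sum_{q\text{ free}}E_q. \]
Put $G:=\sum_{q\text{ free}}\min(\mu_q,1)E_q$. Choose a local coordinate $u$ at $p$ such that the curve $u=0$ is tangent to no branch of $C_S$. Near the preimage of a point where the strict transform of $C_S$ meets $E$, the divisor of $u$ is supported on $R$. So $du/u$ spans a trivial line subbundle of $V_0$ there, with quotient $\CO(K_{\tilde S}+R)$.

Let $\CE_0'$ be the preimage in $V_0$ of the subsheaf $\CO(K_{S_1}+E+G)$ of this quotient. Along the rest of $E$, let $\CE_0'$ be $\Omega^1_{S_1}(\log E)$. Finally, put
\[ \lambda_p:=\max(0,1-\mu_p/2),\qquad \CE_0:=\CE_0'(-\lambda_pE_p). \]
Passing from $\Omega^1_S$ to $\Omega^1_{S_1}(\log E)$ adds $2E_p$ to $c_1$ and $-1$ to $c_2$. Passing to $\CE'_0$ adds $G$ to $c_1$ and does not change $c_2$. The twist adds $-2\lambda_pE_p$ to $c_1$ and $2\lambda_p-\lambda_p^2$ to $c_2$. So the total change of $c_2$ is $-(1-\lambda_p)^2$.

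At every point of $\tilde C$ above $p$, the form $du/u$ generates $\Omega^1_{\tilde C}(\log R)$. Hence $\CQ=\Omega^1_{\tilde C}(\log R)(-\lambda_pE_p)$ there. There are at most $m_p$ such points, and $\tilde C\cdot E_p=m_p$.

Thus $\CQ$ is a line bundle on the divisor $\phi^*\tilde C$. Summing over the singular points $p$ which are not tacnodes, we have
\[ c_2(\CE_0)=c_2(S)-\sum_p(1-\lambda_p)^2,\qquad \deg\CQ\leqslant\sum_\nu(2g_\nu-2)+\sum_p(1-\lambda_p)m_p. \]

\smallskip
\noindent\textbf{Step 2: a bundle $\CE\subseteq V$.}
Let $\CE$ be the kernel of $\CE_0\to\CQ|_{w\tilde C}$, twisted by $\CO(w\tilde C)$. Near a point of $\tilde C$, choose a basis $e_1,e_2$ of $\CE_0$ such that $e_2$ maps to zero in $\CQ$. If $f$ is a local equation of $\tilde C$, then $e_1,f^{-w}e_2$ is a basis of $\CE$. By \eqref{eq:res} we have $e_2\in fV$, so $\CE\subseteq V$. By \eqref{eq:elem},
\[ c_1(\CE)=c_1(\CE_0)+w\tilde C,\qquad c_2(\CE)=c_2(\CE_0)+w\deg\CQ. \]

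\smallskip
\noindent\textbf{Step 3: the Chern numbers.}
Let $b$ be the number of heavy points, so that $c_2(S)=4(1-g)+b$. Then
\[ c_2(\CE)\leqslant Y:=4+b+2w\sum_\nu g_\nu+\sum_p\gamma_p,\qquad \gamma_p:=(1-\lambda_p)(\mu_p-1+\lambda_p). \]
Here $\gamma_p=\mu_p^2/4$ if $\mu_p\leqslant2$, and $\gamma_p=\mu_p-1$ otherwise. In particular $Y\geqslant0$.

Next, $c_1(\CE)=\sigma^*(K_S+wC_S)-\sum_q\epsilon_qE_q$, where
\[ \epsilon_q=\begin{cases}
0&\text{if $q$ is a tacnode or lies above one},\\
\max(0,\mu_q-2)&\text{if $q$ is any other singular point of $C_S$},\\
\max(0,\mu_q-1)&\text{if $q$ is free},\\
\mu_q&\text{if $q$ is satellite}.
\end{cases} \]
Therefore
\[ c_1(\CE)^2=w^2C_S^2-4W\bar h+\sum_{q\text{ heavy}}(2\mu_q-1)+(4W-8)(g-1)-\sum_q\epsilon_q^2. \]

We claim that $c_1(\CE)^2\leqslant3Y$. This is clear if $c_1(\CE)^2\leqslant0$. Otherwise $c_1(\CE)$ is big, because $F$ is nef and $c_1(\CE)\cdot F=W-2>0$. Then Fact \ref{fact:Miy} applies.

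It remains to bound the local terms. For a singular point $p$ which is not a tacnode, $3\gamma_p+\epsilon_p^2$ equals $\frac34\mu_p^2$ if $\mu_p\leqslant2$, and $\mu_p^2-\mu_p+1$ if $2\leqslant\mu_p\leqslant3$. Both are at most $\kappa(p)$. For a free point, $\epsilon_q^2\leqslant\kappa(q)$.

Finally, consider one branch of $C_\nu$. By the proximity relations, its multiplicities at the satellite points add up to at most $\sum(m-1)$, where $m$ runs over its multiplicity sequence. This is at most the $\delta$-invariant of the branch. Hence
\[ \sum_{q\text{ satellite}}\epsilon_q^2\leqslant3w\sum_{q\text{ satellite}}m_q\leqslant3w\sum_\nu\big(p_a(C_\nu)-g_\nu\big). \]
Substitute these bounds in $c_1(\CE)^2\leqslant3Y$, and use $12-(4W-8)(g-1)\leqslant6W$.
\end{proof}

\section{The uniform bound}\label{sec:uniform}
We apply Proposition \ref{prop:ineq} twice. The first application involves only sections. It shows that a fixed proportion of their intersections occurs at points of small multiplicity.

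\begin{lemma}\label{lem:small}
There is $c>0$, depending only on $r$ and $g$, with the following property. Let $N$ be large enough in terms of $r,g$. Let $X$ be as in Lemma \ref{lem:heights}, with $|X|$ large enough in terms of $N,r,g$. Then there are $N$ elements of $X$ whose union has at least $cN^2h$ points $q$ with $2\leqslant m_q<20$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:heights}, all elements of $X$ have height at most $C_1h$, where $C_1=O(1)$. Put
\[ c_1:=\Big(12\tbinom{N_0}{4}\Big)^{-1},\qquad h_1:=144(g+1)/c_1. \]

\emph{Case 1: $h\geqslant h_1$.} Let $C$ be the union of any $N$ elements of $X$, and let $s$ be the number of points with $2\leqslant m_q<20$. Put
\[ p_q:=\frac{m_q}{N},\qquad u_q:=\frac{m_q(m_q-1)}{N(N-1)}. \]
By \eqref{eq:basic} we have $\sum_qu_q=2\bar h$.

Choose four of the $N$ sections at random. By the definition of the scale, their cross-ratio has height at least $h$ with probability at least $1/\binom{N_0}{4}$. A given point $q$ lies on exactly two of them with probability at most $12u_q(1-p_q)$. So Lemma \ref{lem:cr} gives
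\begin{equation}\label{eq:energy}
\sum_qu_q(1-p_q)\geqslant c_1h.
\end{equation}

Fix an integer $W\geqslant\max(40,\,7200C_1/c_1)$ and assume that $N\geqslant W^2$. Here $M=N$ and $p_a(C_\nu)=g$. Also
\[ w^2C_S^2-4W\bar h=2W(W-2)\bar h-\sum_{q\text{ heavy}}\mu_q^2. \]
So Proposition \ref{prop:ineq} says that $\sum_q\eta_q\leqslant6W(g+1)$, where
\[ \eta_q:=W(W-2)u_q-\begin{cases}\kappa(q)&\text{if $q$ is light},\\ \mu_q^2-2\mu_q+4&\text{if $q$ is heavy}.\end{cases} \]
Points with $m_q\leqslant1$ contribute nothing. For the others we use $u_q\leqslant p_q^2$ and $W(W-2)u_q\geqslant\mu_q^2(1-2/W)(1-1/m_q)$.
\begin{itemize}
\item If $m_q<20$, then $q$ is light and $\eta_q\geqslant Wu_q-400w^2$.
\item If $q$ is light and $m_q\geqslant20$, then $\eta_q\geqslant\mu_q^2/10\geqslant Wu_q$.
\item If $q$ is heavy, then $\eta_q\geqslant2\mu_q(1-p_q)-w\mu_q-4$. For $p_q\leqslant1/5$ this is at least $\mu_q/6\geqslant Wu_q/6$. For $p_q>1/5$ it is at least $Wu_q(1-p_q)-5$.
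\end{itemize}
A point with $p_q>1/5$ has $u_q\geqslant1/30$, so there are at most $60\bar h$ such points. Summing and using \eqref{eq:energy}, we obtain
\[ \tfrac16Wc_1h\leqslant400w^2s+300C_1h+6W(g+1). \]
Each of the last two terms is at most $Wc_1h/24$. Hence $s\geqslant c_1N^2h/(4800W)$.

\emph{Case 2: $h<h_1$.} Now any two elements of $X$ have at most $I$ common points, where $I=O(1)$. Put $n_{I+1}:=2$ and $n_e:=N+IN^2n_{e+1}$ for $0\leqslant e\leqslant I$, and assume that $|X|\geqslant n_0$.

Let $e\leqslant I+1$ be maximal such that some $X'\subseteq X$ with $|X'|\geqslant n_e$ has $e$ common points. Then $e\leqslant I$, and any further point lies on fewer than $n_{e+1}$ elements of $X'$. So we can choose $N$ elements of $X'$ one by one, avoiding every further point shared by two earlier choices. In the resulting family, each point lies on all members or on at most two.

Cross-ratios are not constant. So by Lemma \ref{lem:cr}, any four members include a pair which meets at a point of multiplicity $2$. Therefore there are at least $\frac16\binom N2$ such points. This suffices, as $h<h_1$.
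\end{proof}

\begin{prop}\label{prop:core}
There is $N_2=N_2(r,g)$ with the following property. Consider a family of Galois covers, each with at most $r$ branch points, and with at least $N_2$ branch points altogether. Then any $N_2$ points which lift to all the covers include four with constant cross-ratio.
\end{prop}

\begin{proof}
We will choose a large integer $W$, then a much larger $N$ divisible by $r!$, and finally $N_2$. Suppose that a set $X$ is a counterexample.

If $N_2$ is large, there are $r_0\leqslant r$ and $N/r_0$ distinct irreducible branch curves $\Delta_i$ of degree $r_0$. For each $i$, fix a cover $\pi_i$ which is branched along $\Delta_i$, and discard the other covers. Remove from $X$ the at most $rN$ branch points of the $\pi_i$, and normalize what remains. Let $h$ be its scale. By Lemma \ref{lem:heights}, all heights are $O(h)$.

Let $A$ be the union of $N$ sections given by Lemma \ref{lem:small}. Put $D:=\sum_i\Delta_i$ and $C:=A+D$. We use the notation of Section \ref{sec:ineq} for this $C$. So $M=2N$, and we may assume that $w\leqslant1/17$. We have $\bar h=O(h)$ and $p_a(C_\nu)=O(h)$. By \eqref{eq:delta}, $\sum_q m_q(m_q-1)=O(N^2h)$. Hence there are $O(W^2h)$ heavy points.

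Let $a_q$ and $d_q$ be the multiplicities of $A$ and $D$ at $q$. Put
\[ \omega_q:=a_q(a_q-1)+d_q(d_q-1),\qquad\omega:=\sum_{q\text{ light}}\omega_q. \]
By the choice of $A$,
\begin{equation}\label{eq:lower}
\omega\geqslant2cN^2h-O(W^2h).
\end{equation}

\smallskip
\noindent\textbf{Claim 1.} $C_S^2\geqslant2\omega-O(NW^2h)$.

\noindent Proof of the claim: Apply \eqref{eq:delta} to $A$ and to $D$, and subtract the squares of the multiplicities at the heavy points. For the strict transforms on $S$, this gives $A_S^2+D_S^2=\omega+O(NW^2h)$. The divisor $A-D$ is numerically a multiple of $F$, so
\[ (A_S-D_S)^2=-\sum_{q\text{ heavy}}(a_q-d_q)^2\leqslant0. \]
Now use $C_S^2=2(A_S^2+D_S^2)-(A_S-D_S)^2$. This proves the first claim.

\smallskip
\noindent\textbf{Claim 2.} $\sum_{q\text{ light}}\kappa(q)\leqslant\frac74w^2\omega+O(w^2NW^2h)$.

\noindent Proof of the claim: We always have $\omega_q\geqslant m_q^2/2-m_q$. If $m_q\geqslant18$, this gives $\frac79m_q^2\leqslant\frac74\omega_q$. The same inequality holds if $m_q\geqslant2$ and $a_qd_q=0$.

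The remaining points of nonzero cost have $m_q\leqslant17$, so their mass is at most $1$. They are therefore ordinary points of $S$ which lie on both $A_S$ and $D_S$.

Let $\Sigma_i$ consist of $\Sigma_0$, the places below heavy points, and the bad places of $\pi_i$. Then $|\Sigma_i|=O(W^2h)$. Call $q$ \emph{exceptional} if, for some $i$, it lies on the strict transform of $\Delta_i$ above a place in $\Sigma_i$. There are $O(NW^2h)$ exceptional points, and each of those under consideration has cost $O(w^2)$.

Suppose that $q$ is not exceptional. Then $S\to S_0$ is an isomorphism near $q$, and all branches of $C$ at $q$ are smooth. By Lemma \ref{lem:tangent}, each branch of $A$ is tangent to each branch of $D$. So all branches have the same tangent. If $m_q=2$, then $q$ is a tacnode and has no cost. Otherwise, all branches pass through one point $q'$ in the first neighbourhood of $q$. We have $\omega_{q'}=\omega_q$ and $\kappa(q')=0$. Moreover,
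\[ \tfrac79m_q^2\leqslant\tfrac74(\omega_q+\omega_{q'}). \]
For $m_q=3$ this holds because $\omega_q=2$, and for $m_q\geqslant4$ because $\omega_q\geqslant m_q^2/2-m_q$. Summing over all points proves the second claim.

\smallskip
In Proposition \ref{prop:ineq}, the sum over heavy points is nonnegative. So the two claims give
\[ \tfrac14w^2\omega\leqslant O(Wh)+O(w^2NW^2h). \]
Since $w=W/2N$, this means that
\[ \omega=O\big(N^2h/W+NW^2h\big). \]
For $W$ large and $N$ much larger than $W^2$, this contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $N\geqslant N_2$ large. By Ramsey's theorem, $X$ has a subset of size $\max(N_1,N_2)$ in which either all cross-ratios are constant or none is. Proposition \ref{prop:core} excludes the second case. In the first case, a change of coordinate moves the subset into $\PP^1(k)$. Then every cover is constant by Lemma \ref{lem:const}.
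\end{proof}

\section{Stability of splitting formulas}\label{sec:stable}

\begin{lemma}\label{lem:spl}
For all $\Phi,\Psi$ there is $n$ with the following property. For every tuple $\bar a$ from $K$ there are at most $n$ Galois covers, each of degree at most $n$ and with at most $n$ branch points, such that for all but at most $n$ elements $x\in K$,
\[ K\models\Spl_{\Phi,\Psi}(x;\bar a)\qquad\iff\qquad x\text{ lifts to one of these covers}. \]
\end{lemma}

\begin{proof}
Let $\xi$ be an indeterminate and let $\Phi_0\in K[\xi][z]$ be the monic squarefree part of $\Phi(\xi,\bar a,z)$. Let $T$ be the normalization of $\PP^1_K$ in the splitting field of $\Phi_0$ over $K(\xi)$, and let $\Gamma$ be the Galois group. We discard the zeros of the discriminant of $\Phi_0$. Above any other $x\in K$, the fibre $T_x$ is a $\Gamma$-torsor whose residue fields are splitting fields of $\Phi(x,\bar a,z)$.

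Let $K'$ be the splitting field of $\Psi(\bar a,z)$. The formula holds exactly when $K'$ splits $T_x$, that is, when $T_x$ is the torsor defined by some homomorphism $\psi:\gal(K'/K)\to\Gamma$. Equivalently, the twist of $T$ by some $\psi$ has a $K$-point above $x$.

A $K$-point of a twist lies on a geometrically integral component, and such a component is a Galois cover. All the numbers involved are bounded in terms of the degrees of $\Phi$ and $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Boolean combinations preserve stability, with uniform bounds on ladders. So it is enough to treat one splitting formula. Suppose that
\[ K\models\Spl_{\Phi,\Psi}(x_j;\bar a_i)\iff i\leqslant j\qquad(1\leqslant i,j\leqslant\ell), \]
where $\ell$ is very large. The $x_j$ are distinct. Take $n\geqslant 2$ from Lemma \ref{lem:spl} and put $r:=n$.

Colour a pair $i<j$ by recording whether $x_j$ is one of the exceptions for $\bar a_i$, whether $x_i$ is one of the exceptions for $\bar a_j$, and the index of a cover for $\bar a_i$ to which $x_j$ lifts, if there is one. On a large homogeneous set there are no exceptions, since each $\bar a_i$ has at most $n$. So after passing to a long subsequence we have covers $\pi_i$ such that, for $i<j$,
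\begin{equation}\label{eq:ladder}
x_j\text{ lifts to }\pi_i\qquad\text{and}\qquad x_i\text{ does not lift to }\pi_j.
\end{equation}
By Ramsey's theorem again, we may assume that either all cross-ratios of the $x_j$ are constant or none is.

In the first case, we may assume that all $x_j$ lie in $\PP^1(k)$. Then $\pi_2$ is constant by Lemma \ref{lem:const}. So $x_1$ lifts to $\pi_2$, contrary to \eqref{eq:ladder}.

In the second case, consider the covers from the first half of the sequence and the points from the second half. By Proposition \ref{prop:core}, these covers have fewer than $N_2$ branch points altogether. Their degrees are at most $n$, so they fall into boundedly many isomorphism classes over $K^{\alg}$. Some point of the second half is not a branch point of any of them, and it lifts to all of them. By Remark \ref{rem:cover}(2), they fall into boundedly many classes over $K$. So there are $i<j<i'$ with $\pi_i\cong\pi_{i'}$. But $x_j$ lifts to $\pi_i$ and not to $\pi_{i'}$, a contradiction.
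\end{proof}

\section{Applications}\label{sec:appl}
First we compare Theorem A with the situation in PAC fields.

\begin{example}
Let $K=\mathbb Q^{\alg}(t)$. Its absolute Galois group is free of countable rank (\cite{Douady}). There is a PAC field $P$ of characteristic zero with the same absolute Galois group (\cite[Section 23.1]{FJ}). So $K$ and $P$ have isomorphic complete systems. Consider the formula
\begin{center}
$\theta(x;y_1,y_2)$:\quad ``$y_2(x+y_1)$ is a nonzero square''.
\end{center}
In $P$ it has TP$_2$, by the standard argument. Take distinct $a_i$, and take $b_j\neq0$ in distinct square classes. The instances $\theta(x;a_i,b_j)$ with the same $i$ are pairwise inconsistent. Any finite choice of one instance for each $i$ defines an absolutely irreducible curve, so it is satisfied in $P$. In $K$, and in every finite extension of $K$, the formula $\theta$ is stable by Theorem A.
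\end{example}

\begin{remark}
Characteristic zero is essential. Let $n$ be a prime different from $p$. The argument of \cite[Section 2]{CFTY}, applied to the element $t$, shows that ``$(x-y_1)/(x-y_2)$ is an $n$-th power'' is unstable in $\mathbb F_p^{\alg}(t)$. Theorem A shows that this argument has no counterpart for arbitrary fields of characteristic zero, with this or any other splitting formula.
\end{remark}

Now we turn to arithmetic. In the next two statements, $N:=N(2,g)$ is given by Theorem B, and we may assume that $N\geqslant3$.

\begin{cor}\label{cor:mordell}
Let $n\geqslant2$, let $b_1,\ldots,b_N\in K^\times$, and let $a_1,\ldots,a_N\in K$ be distinct. Suppose that $(a_i-a_1)/(a_2-a_1)\notin k$ for some $i$. Then the $K$-rational points of the curve
\[ z_i^n=b_i(x-a_i)\qquad(i=1,\ldots,N) \]
have fewer than $N$ different $x$-coordinates.
\end{cor}

\begin{proof}
The $i$-th equation defines a Galois cover branched at $a_i$ and $\infty$. If all these covers became constant after a change of coordinate, then the cross-ratios of $\infty,a_1,a_2,a_i$ would be constant. So Theorem B applies.
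\end{proof}

Erd\H os and Moser asked how large a set of integers can be if all sums of two distinct elements are squares. Over $\mathbb Q$, a bound follows from the uniformity conjecture (see \cite{SS}). Over function fields we obtain an unconditional answer to the bipartite version.

\begin{cor}\label{cor:sums}
Let $A,A'\subseteq K$ have at least $N$ elements each. Then $A+A'$ consists of squares if and only if there are $c\in K$ and $u\in K^\times$ such that
\[ A\subseteq c+ku^2\qquad\text{and}\qquad A'\subseteq-c+ku^2. \]
\end{cor}

\begin{proof}
The condition is clearly sufficient. For the converse, apply Theorem B to the covers $z^2=x+a$, where $a\in A$, and to $X=A'$. The branch point $\infty$ becomes constant, so we may take the change of coordinate to be affine. Hence there are $c\in K$ and $e\in K^\times$ such that $A\subseteq c+ke$, and such that three elements of $A'$ lie in $-c+ke$.

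By symmetry, $A'$ is contained in an affine line over $k$, which must then be $-c+ke$. Some element of $A+A'\subseteq ke$ is nonzero, so $e$ is a square.
\end{proof}

Our proof uses the Galois hypothesis to turn every intersection at a good place into a tangency. It uses the single variable to work on a surface. It is natural to ask whether either restriction is needed.

\begin{question}
Is every formula $\exists z\,\big(\Phi(\bar x,\bar y,z)=0\big)$, with $\Phi$ monic in the single variable $z$, stable in $\BC(t)$?
\end{question}

A positive answer would show that the quantifier-free part of the Galois language of \cite{CDM} cannot distinguish $\BC(t)$ from a stable field by means of the order property.

\begin{thebibliography}{99}

\bibitem{Buium} A. Buium, \emph{Effective bound for the geometric Lang conjecture}, Duke Math. J. 71 (1993), 475--499.

\bibitem{Caporaso} L. Caporaso, \emph{On certain uniformity properties of curves over function fields}, Compositio Math. 130 (2002), 1--19.

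\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{Chatz99} Z. Chatzidakis, \emph{Simplicity and independence for pseudo-algebraically closed fields}, in: Models and Computability, London Math. Soc. Lecture Note Ser. 259, 1999, 41--61.

\bibitem{Chatz19} Z. Chatzidakis, \emph{Amalgamation of types in pseudo-algebraically closed fields and applications}, J. Math. Log. 19 (2019).

\bibitem{CDM} G. Cherlin, L. van den Dries and A. Macintyre, \emph{The elementary theory of regularly closed fields}, preprint, 1980.

\bibitem{CFTY} G. Conant, J. Freitag, C. Terry and J. Ye, \emph{Progress on the stable fields conjecture}, arXiv:2611.31356.

\bibitem{Douady} A. Douady, \emph{D\'etermination d'un groupe de Galois}, C. R. Acad. Sci. Paris 258 (1964), 5305--5308.

\bibitem{Duret} J.-L. Duret, \emph{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, Lecture Notes in Math. 834, 1980, 136--162.

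\bibitem{FJ} M. Fried and M. Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, 1971.

\bibitem{Hirz} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and Geometry II, Progr. Math. 36, 1983, 113--140.

\bibitem{HL} D. M. Hoffmann and J. Lee, \emph{Co-theory of sorted profinite groups for PAC structures}, arXiv preprint, 2019.

\bibitem{JTWY} W. Johnson, C.-M. Tran, E. Walsberg and J. Ye, \emph{The \'etale-open topology and the stable fields conjecture}, J. Eur. Math. Soc. 26 (2024).

\bibitem{Kaw} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem{Langer} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

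\bibitem{Miy84} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem{Miy08} Y. Miyaoka, \emph{The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem}, Publ. Res. Inst. Math. Sci. 44 (2008), 403--417.

\bibitem{PW} A. Pillay and E. Walsberg, \emph{Galois groups of large simple fields}, Model Theory 2 (2023), 357--380.

\bibitem{Ramsey} N. Ramsey, \emph{Classification theory and the construction of PAC fields}, arXiv:2605.28299.

\bibitem{SS} I. Shkredov and J. Solymosi, \emph{The uniformity conjecture in additive combinatorics}, SIAM J. Discrete Math. 35 (2021), 307--321.

\bibitem{Yam} K. Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. 192 (2004), 225--294.

\end{thebibliography}

\end{document}
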